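\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\textbf{On smooth extensions of piecewise-regular functions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace*{5mm}

\noindent\textbf{Abstract.} We determine when a Whitney field of class $C^{k,\theta}$ on a closed semialgebraic subset of $\R^n$ extends to a quasirational function of the same class. The case $k=\theta=0$ is Bilski's extension theorem for piecewise-regular functions. In every other class there is an obstruction. It is detected on surfaces but not on curves, and it vanishes on finite unions of nonsingular real algebraic sets and closed convex semialgebraic sets.

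\section{Introduction}

Piecewise-regular functions were introduced by Kucharz \cite{Ku} as a flexible substitute for regular and continuous rational functions. They are used mainly for approximation, where one usually wants them to be of class $C^k$ (see \cite{BiKu}). Bilski \cite{Bi} has recently shown that on a nonsingular real algebraic set they are the same as continuous quasirational functions. He also proved that a piecewise-regular function on any closed semialgebraic subset of $\R^n$ has a continuous quasirational extension to $\R^n$. This is the counterpart of the extension theorem of Koll\'ar and Nowak \cite{KoNo} for hereditarily rational functions.

Neither of these extension theorems preserves differentiability. Differentiable extensions are known to exist in two neighboring settings. Semialgebraic Whitney fields have semialgebraic $C^k$ extensions (Kurdyka and Paw\l ucki \cite{KuPa}), and rational functions of class $C^k$ extend from nonsingular real algebraic sets to such functions on $\R^n$ (Banecki \cite{Ba}). Here we solve the extension problem for piecewise-regular Whitney fields, in every class $C^{k,\theta}$ and on every closed semialgebraic set.

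\begin{definition}
A function on a subset of $\R^n$ is \emph{regular} if it is a quotient of polynomials whose denominator has no zero on this subset. A function on a semialgebraic set is \emph{piecewise-rational} if its domain is a finite union of semialgebraic sets on each of which it is regular. It is \emph{piecewise-regular} if in addition it is continuous.
\end{definition}

We write $\ZZ(w)$ for the zero set of $w$. Nonsingularity is meant in the algebraic sense, and includes pure dimension.

\begin{definition}[\cite{Bi}]
A \emph{quasipolynomial} is a finite sum of continuous functions on $\R^n$, each having the same absolute value as some polynomial. A function on a real algebraic set $V\subset\R^n$ is \emph{quasirational} if it equals $h/w$ off $\ZZ(w)$, where $h$ is a quasipolynomial, $w$ is a polynomial and $V\setminus\ZZ(w)$ is dense in $V$.
\end{definition}

Throughout, $k\geq0$ is an integer and $0\leq\theta\leq1$. For $\theta>0$, the class $C^{k,\theta}$ consists of the $C^k$ functions whose derivatives of order $k$ are locally H\"older with exponent $\theta$. We put $C^{k,0}=C^k$. The symbol $O_\theta(u^j)$ means $O(u^{j+\theta})$ if $\theta>0$ and $o(u^j)$ if $\theta=0$, with the convention $u^0=1$.

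\begin{definition}
A family $F=(F^\alpha)_{|\alpha|\leq k}$ of functions on a closed set $S\subset\R^n$ is a \emph{Whitney field of class $C^{k,\theta}$} if, uniformly on compact subsets of $S$,
\begin{equation}\label{whitney}
F^\alpha(b)-\sum_{|\beta|\leq k-|\alpha|}F^{\alpha+\beta}(a)\frac{(b-a)^\beta}{\beta!}=O_\theta(|b-a|^{k-|\alpha|})\quad\text{as }|b-a|\to0 .
\end{equation}
The field is \emph{piecewise-regular} if all the functions $F^\alpha$ are.
\end{definition}

By Whitney's theorem (\cite{Wh}, \cite[Ch.~VI]{St}), condition \eqref{whitney} holds if and only if $F$ is the \emph{jet} on $S$ of some $W\in C^{k,\theta}(\R^n)$, that is, $F^\alpha=D^\alpha W|_S$. For nonempty $S$ put
$$r(x):=\dist(x,S).$$
Let $\mathcal A_N$ be the set of polynomial maps $\gamma:\R\to\R^n$ of degree at most $N$ with $\gamma(0)\in S$. Polynomials are identified with their coefficient vectors.

\begin{theorem}\label{main}
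Let $S$ be a nonempty closed semialgebraic subset of $\R^n$. Let $F$ be a piecewise-regular Whitney field of class $C^{k,\theta}$ on $S$, and let $W\in C^{k,\theta}(\R^n)$ be any function with jet $F$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $F$ is the jet of a quasirational (equivalently, piecewise-regular) function $G\in C^{k,\theta}(\R^n)$.
\item[(b)] For every compact semialgebraic $\Sigma\subset\R^n$ with $\dim\Sigma\leq2$, the field $F$ extends to a piecewise-regular Whitney field of class $C^{k,\theta}$ on $S\cup\Sigma$.
\item[(c)] For every $N$ there is a piecewise-rational map $\gamma\mapsto P_\gamma$ from $\mathcal A_N$ to the polynomials in $t$ of degree at most $N$ such that, for each $\gamma$,
$$W(\gamma(t))=P_\gamma(t)+O_\theta\bigl(r(\gamma(t))^k\bigr)+o(t^N)\quad\text{as }t\to0^+ .$$
\item[(d)] Every point of $S$ has a semialgebraic neighborhood in $\R^n$ on which there is a piecewise-rational function $g$, equal to $F^0$ on $S$, with $W-g=O_\theta(r^k)$ as $r\to0$.
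\end{enumerate}
If $\theta=0$ and these conditions hold, then one can take $G=h/w$, with $h$ a quasipolynomial and $w$ a polynomial satisfying $\dim(\ZZ(w)\cap S)<\dim S$.
\end{theorem}

No uniformity in $\gamma$ is required in (c), and no continuity of $g$ in (d). For $k=\theta=0$, condition (c) always holds, with $P_\gamma=F^0(\gamma(0))$. Thus Theorem~\ref{main} contains \cite[Theorem~1.2]{Bi}, which is not used in the proof. For $k=0$ and $\theta=1$, it describes the functions that have a locally Lipschitz piecewise-regular extension.

Our second theorem shows that the obstruction vanishes on a large class of sets. Let $\mathcal H^d$ denote the Hausdorff measure and $B(a,\rho)$ the open ball.

\begin{definition}
A closed semialgebraic set $S\subset\R^n$ is \emph{thick} if it lies in a nonsingular Zariski locally closed subvariety $V$ of $\R^n$, of dimension $d$ say, and for every compact $K\subset S$ there is $\delta>0$ such that
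$$\mathcal H^d(S\cap B(a,\rho))\geq\delta\rho^d\quad\text{for }a\in K,\ 0<\rho\leq1 .$$
\end{definition}

Nonsingular real algebraic sets, closed convex semialgebraic sets and closures of semialgebraic Lipschitz domains are thick.

\begin{theorem}\label{thick}
Let $S\subset\R^n$ be a finite union of thick sets. Then, for all $k$ and $\theta$, every piecewise-regular Whitney field of class $C^{k,\theta}$ on $S$ is the jet of a quasirational function in $C^{k,\theta}(\R^n)$.
\end{theorem}

The sets in the union may have different dimensions and arbitrary tangencies. This comes from the following consequence of Theorem~\ref{main}.

\begin{corollary}\label{union}
Let $S=S_1\cup\ldots\cup S_l$, with $S_i$ nonempty, closed and semialgebraic. A piecewise-regular Whitney field $F$ of class $C^{k,\theta}$ on $S$ satisfies (a) if and only if each $F|_{S_i}$ does.
\end{corollary}

\begin{proof}
Necessity is clear. Conversely, let $G_i$ be the extension of $F|_{S_i}$. Put $g(x)=G_i(x)$, where $i$ is the first index with $\dist(x,S_i)=r(x)$. By Taylor's formula, $g$ satisfies (d).
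\end{proof}

On a single thick set there is no need to prescribe derivatives. The last statement below is the $C^{k,\theta}$ version of \cite[Corollary~1.5]{Bi}.

\begin{corollary}\label{functions}
If a piecewise-regular function on a thick set has a $C^{k,\theta}$ extension to $\R^n$, then it has a quasirational one. In particular, every quasirational $C^{k,\theta}$ function on a nonsingular real algebraic subset of $\R^n$ extends to a quasirational $C^{k,\theta}$ function on $\R^n$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{field} with Theorem~\ref{thick}. In the second statement, the function is piecewise-regular by Lemma~\ref{hopital}, and it has a $C^{k,\theta}$ extension because its domain is a closed submanifold.
\end{proof}

Theorem~\ref{thick} gives only a sufficient condition; we do not classify the sets on which all fields extend. The following examples show that neither requirement in the definition of a thick set can be omitted, and that the bound $2$ in (b) is optimal. The first is modelled on \cite[Example~2]{KoNo}.

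\begin{example}
Let $(k,\theta)\neq(0,0)$, and choose an integer $l$ with $l(k+\theta)>k+1$. Put $\psi(z)=(1+z^2)^{1/3}$ and
$$S=\{(x,y,z)\in\R^3: y^3=x^{3l}(1+z^2)\},\qquad W=x^{k+1}\psi(z).$$
The algebraic set $S$ is the analytic submanifold $y=x^l\psi(z)$. The jet $F$ of $W$ on $S$ is piecewise-regular, since it vanishes where $x=0$ and $\psi=y/x^l$ elsewhere on $S$. For $\gamma_z(t)=(t,0,z)$, the function $r\circ\gamma_z$ has order $l$. So (c) would force the coefficient of $t^{k+1}$ in $P_{\gamma_z}$ to be $\psi(z)$, which is not rational on any interval. Hence (a) fails. In particular, the analytic piecewise-regular function $x\psi(z)$ on $S$ has no piecewise-regular extension which is locally H\"older with exponent greater than $1/l$.

On the other hand, let $\Sigma$ be a compact semialgebraic set of dimension at most $1$. The closure $\Sigma'$ of $\Sigma\setminus S$ meets $S$ in finitely many points. Take a polynomial $H$ which agrees with $W$ to sufficiently high order at these points. By the \L ojasiewicz inequality, $D^\alpha(H-W)=O(r^{k+1})$ on $\Sigma'$ for $|\alpha|\leq k$. Hence the jet of $W$ on $S$ and the jet of $H$ on $\Sigma'$ together satisfy \eqref{whitney}. They form a piecewise-regular extension of $F$ to $S\cup\Sigma$.
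\end{example}

\begin{example}
The set $S=\{0\leq x\leq\frac14,\ |y-x^{5/2}|\leq x^4\}\subset\R^2$ is the closure of its interior. Define a piecewise-regular function on $S$ by $f(0,0)=0$ and
$$f=\frac{y^2+x^5}{2xy}=x^{3/2}+\frac{(y-x^{5/2})^2}{2xy}.$$
Multiply the last term by a smooth function of $(y-x^{5/2})/x^4$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The product has gradient $O(x^{1/2})$, so $f$ has a $C^1$ extension. Every locally Lipschitz extension $G$ satisfies $G(t,0)=t^{3/2}+O(t^{5/2})$ as $t\to0^+$. Therefore none is piecewise-regular.
\end{example}

\section{Auxiliary results I}

\subsection{Preparation}

We use standard facts of semialgebraic geometry freely (see \cite{BCR}). We write $u\asymp v$ if $u/v$ lies between two positive constants. For a polynomial $p$, a point $x$ and $\rho>0$, put
$$\|p\|_{x,\rho}:=\max_\alpha|D^\alpha p(x)|\,\rho^{|\alpha|}.$$
The first lemma is a weak form of the Remez inequality.

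\begin{lemma}\label{remez}
Given $e$ and $\delta>0$, there is $C$ such that $\|p\|_{x,\rho}\leq C\sup_A|p|$ whenever $\deg p\leq e$ and $A\subset B(x,\rho)\subset\R^n$ has measure at least $\delta\rho^n$.
\end{lemma}

\begin{proof}
We may take $x=0$ and $\rho=1$. If the lemma fails, there are polynomials $p_j\to p$ of norm $1$ with $|p_j|\leq1/j$ on subsets of $B(0,1)$ of measure at least $\delta$. Then $\{|p|\leq\varepsilon\}\cap B(0,1)$ has measure at least $\delta$ for all $\varepsilon>0$. This is impossible, as $\ZZ(p)$ has measure zero.
\end{proof}

The next lemma extends \cite[Theorem~1.1]{Bi} to thick sets.

\begin{lemma}\label{hopital}
Let $S$ be thick. A continuous function $f:S\to\R$ which is piecewise-rational on a dense semialgebraic subset of $S$ is piecewise-regular.
\end{lemma}

\begin{proof}
By continuity, $f$ is semialgebraic. Let $f=p_i/q_i$ on $A_i$, where the finitely many semialgebraic sets $A_i$ have dense union and $q_i$ has no zero on $A_i$. Let $V$ and $d$ be as in the definition of a thick set. Then $V$ is covered by finitely many Zariski open sets $V'$ on which some $d$ coordinates $u_1,\ldots,u_d$ are local coordinates and the operators $\partial/\partial u_j$ preserve regular functions.

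Let $a\in S\cap V'$. Since $\dim(S\setminus\bigcup A_i)<d$, there are $i$ and $\delta>0$ with $\mathcal H^d(A_i\cap B(a,\rho))\geq\delta\rho^d$ for a sequence of radii $\rho\to0$. The function $q_i|_V$ has finite order $j$ at $a$, and $p_i-f(a)q_i=o(\rho^j)$ on $A_i\cap B(a,\rho)$. The Taylor polynomial of degree $j$ of $(p_i-f(a)q_i)|_V$, in the coordinates $u$, satisfies the same estimate. By Lemma~\ref{remez} it is zero. Hence
$$f(a)=\partial_u^\beta p_i(a)/\partial_u^\beta q_i(a)$$
for some $\beta$ with $|\beta|=j$ and $\partial_u^\beta q_i(a)\neq0$.

The sets on which $q_i|_V$ has order greater than $j$ form a decreasing sequence of Zariski closed subsets of $V'$. This sequence stabilizes, so the finite orders are bounded. Thus only finitely many quotients occur, and $f$ agrees with each of them on a semialgebraic set.
\end{proof}

In particular, the derivatives of order at most $k$ of a piecewise-regular $C^k$ function on $\R^n$ are piecewise-regular. The next lemma uses the change of sign from the end of \cite{Bi}.

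\begin{lemma}\label{quasi}
Let $G:\R^n\to\R$ be continuous, and let $w\neq0$ be a polynomial such that $wG$ is locally a polynomial off $\ZZ(w)$. Then $w^2G$ is a quasipolynomial. Consequently, a continuous function on $\R^n$ is quasirational if and only if it is piecewise-regular.
\end{lemma}

\begin{proof}
On a connected component $U_i$ of $\R^n\setminus\ZZ(w)$, the function $wG$ is a polynomial $p_i$. The function $u_i$ equal to $wp_i$ on $U_i$ and to $0$ elsewhere is continuous, and $|2u_i-wp_i|=|wp_i|$. So $u_i$ is a quasipolynomial, and so is $w^2G=\sum u_i$.

If $G$ is piecewise-regular, take for $w$ the product of the denominators of its pieces and of a nonzero polynomial vanishing on their boundaries. The converse follows from Lemma~\ref{hopital}.
\end{proof}

\begin{lemma}\label{holder}
A semialgebraic Whitney field of class $C^k$ on a closed semialgebraic set $S$ is of class $C^{k,\theta}$ for some $\theta>0$.
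\end{lemma}

\begin{proof}
Divide the left side of \eqref{whitney} by $|b-a|^{k-|\alpha|}$ and extend it by zero to the diagonal. This gives a continuous semialgebraic function on $S\times S$. By \cite[Theorem~2.6.6]{BCR}, one of its powers is the product of $|b-a|$ and a continuous function.
\end{proof}

Tests of the following kind go back to \cite{KoKuKu}; see also \cite{Ku}.

\begin{lemma}\label{curves}
Let $f$ be a semialgebraic function on $E\subset\R^m$ which is piecewise-rational on every compact semialgebraic curve in $E$. Then $f$ is piecewise-rational.
\end{lemma}

\begin{proof}
By stratification and induction on the dimension, we may assume that $E$ is a connected Nash manifold of dimension $d\geq1$ and that $f$ is Nash. It then suffices to show that $f$ is rational off a subset of smaller dimension.

The complex Zariski closures $Z$ of $E$ and $Z'$ of the graph of $f$ are irreducible of dimension $d$. Over a dense Zariski open subset $Z_0$ of $Z$, the projection is an unramified covering $Z_0'\to Z_0$. We must show that its degree is $1$.

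By Bertini's theorem \cite[Ch.~I, \S6]{Jo}, the preimage in $Z_0'$ of a generic affine subspace $\Lambda$ of codimension $d-1$ is an irreducible curve. We can take $\Lambda$ real and transverse to $E$ at a point of $E\cap Z_0$, because such subspaces are Zariski dense. By hypothesis $f=p/q$, with $q\neq0$, at infinitely many points of $E\cap Z_0\cap\Lambda$. So the last coordinate $Y$ satisfies $qY=p$ on the whole irreducible curve. The fiber over any of these points is therefore a single point.
\end{proof}

\subsection{Removing poles}

A piecewise-rational function which is close to a polynomial on part of a ball may have poles elsewhere in the ball. The next lemma replaces it by a function without poles near the center, taken from a fixed finite list.

\begin{lemma}\label{poles}
Let $g$ be piecewise-rational on $A\subset\R^n$ and let $\delta>0$. There are a finite set $\mathcal R$ of quotients of polynomials and constants $c\in(0,1)$ and $C$ with the following property. Suppose that $P$ is a polynomial of degree at most $k$, and that $|g-P|\leq\eta$ on a subset of $A\cap B(x,\rho)$ of measure at least $\delta\rho^n$. Then there is $R\in\mathcal R$ whose denominator has no zero in $B(x,c\rho)$ and such that
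$$|D^\alpha(R-P)|\leq C\eta\rho^{-|\alpha|}\quad\text{on }B(x,c\rho),\text{ for }|\alpha|\leq k+1.$$
\end{lemma}

\begin{proof}
After dividing $\delta$ by the number of pieces, we may assume that $g=p/q$. Fix $e\geq\max(\deg p,\,k+\deg q)$. Let $I$ be a set of $\binom{n+k}{k}$ multi-indices of length at most $e$. For $y\in\R^n$ consider the square linear system
\begin{equation}\label{system}
D^\beta(q\Pi)(y)=D^\beta p(y),\qquad\beta\in I,
\end{equation}
whose unknown is a polynomial $\Pi$ of degree at most $k$. Its determinant $\Delta_I(y)$ is a polynomial in $y$. Where $\Delta_I(y)\neq0$, let $\Pi_y$ be the solution, and put $R_I(y)=\Pi_y(y)$. By Cramer's rule, $R_I$ is a quotient of polynomials with denominator $\Delta_I$. Let $\mathcal R$ consist of the $R_I$ with $\Delta_I\not\equiv0$.

Unique solvability of \eqref{system} and the value $\Pi_y(y)$ are compatible with translations and dilations of $\R^n$. They do not change if $p$ and $q$ are multiplied by the same nonzero constant. So we may assume that $x=0$, $\rho=1$ and $\|q\|_{0,1}=1$, provided our constants depend only on $n,k,e,\delta$.

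Multiplication by $q$ is injective, so $\Delta_I(0)\neq0$ for some $I$. The polynomials $q$ of norm $1$ and degree at most $e-k$ form a compact set. Hence there are $c,c'>0$, independent of $q$, such that $|\Delta_I|\geq c'$ on $B(0,c)$ for some $I$.

Put $s=p-qP$. By Lemma~\ref{remez}, $\|s\|_{0,1}\leq C'\eta$. The polynomial $\Pi_y-P$ solves \eqref{system} with $s$ in place of $p$. Thus $R_I-P$ is the quotient by $\Delta_I$ of a polynomial of bounded degree with coefficients $O(\eta)$. The estimates follow.
\end{proof}

\subsection{Cut-off functions}

From now on $S$ is a nonempty closed semialgebraic set and $U=\R^n\setminus S$. We need piecewise-regular cut-off functions adapted to the distance $r$. Semialgebraic functions of this kind were constructed in \cite{KPV}. To make them piecewise-rational, we first compare $r$ with roots of slowly varying rational functions.

\begin{lemma}\label{scale}
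There are $C_0\geq1$ and finitely many triples $(p_1,p_2,j)$, consisting of two polynomials and a positive integer, with the following property. For every $x\in U$, one of the triples satisfies $p_1(x)p_2(x)\neq0$ and, with $s(x)=|p_1(x)/p_2(x)|^{1/j}$,
\begin{equation}\label{scaleeq}
C_0^{-1}\leq s(x)/r(x)\leq C_0,\qquad\|p_i\|_{x,s(x)}\leq C_0|p_i(x)|\quad(i=1,2).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q\neq0$ be a polynomial on $\R^{n+1}$ vanishing on the graph of $r$. Fix $x\in U$, and put $\rho=r(x)$ and
$$\widetilde Q(y,t)=Q(x+\rho y,\rho t)/\|Q\|_{(x,0),\rho}.$$
Let $|v|\leq\frac12$. Since $r$ is $1$-Lipschitz, the intermediate value theorem gives $\lambda\in[\frac23,2]$ with $r(x+\rho\lambda v)=\rho\lambda$. So $\widetilde Q$ has a zero on each segment $\{\lambda(v,1):\frac23\leq\lambda\leq2\}$ with $|v|\leq\frac12$.

The polynomials of norm $1$ and degree at most $\deg Q$ having this property form a compact set. None of them is homogeneous, since a homogeneous one would vanish on an open cone. Hence there is $c_0>0$, independent of $x$, such that $|D^\alpha\widetilde Q(0)|$ and $|D^\beta\widetilde Q(0)|$ lie in $[c_0,1]$ for some $\alpha,\beta$ with $|\alpha|<|\beta|$.

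Take $p_1=(D^\alpha Q)(\cdot,0)$, $p_2=(D^\beta Q)(\cdot,0)$ and $j=|\beta|-|\alpha|$. Then $|p_1(x)/p_2(x)|\asymp\rho^j$ and $\|p_i\|_{x,\rho}\leq|p_i(x)|/c_0$. This gives \eqref{scaleeq}.
\end{proof}

Fix a $C^{k+1}$ function $\varphi:\R\to[0,1]$ which is $0$ on $(-\infty,0]$, a polynomial on $[0,1]$, and $1$ on $[1,\infty)$. For $A\subset U$ and $0<c<1$, put
$$A_c:=\bigcup_{x\in A}B(x,c\,r(x)).$$

\begin{proposition}\label{cutoff}
Let $A\subset U$ be semialgebraic and $0<c<1$. There is a piecewise-regular function $\chi:U\to[0,1]$ of class $C^{k+1}$ such that $\chi=1$ on $A$, $\chi=0$ off $A_c$, and $|D^\alpha\chi|\leq Cr^{-|\alpha|}$ for $|\alpha|\leq k+1$.
\end{proposition}

\begin{proof}
If functions $\chi_i$ serve for finitely many sets, then $1-\prod(1-\chi_i)$ serves for their union. So we may assume that a single triple $(p_1,p_2,j)$ satisfies \eqref{scaleeq} on all of $A$. The function $s=|p_1/p_2|^{1/j}$ is smooth and positive on $O=\R^n\setminus\ZZ(p_1p_2)$. Choose $0<\varepsilon\leq c/(100C_0)$ so small that
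\begin{equation}\label{slow}
B(x,\varepsilon s(x))\subset O\quad\text{and}\quad\tfrac12\leq s/s(x)\leq2\ \text{ on this ball}
\end{equation}
whenever $x\in O$ and $\|p_i\|_{x,s(x)}\leq2C_0|p_i(x)|$ for $i=1,2$.

The semialgebraic set
$$\Omega=\{y\in O\cap A_{c/2}:(4C_0)^{-1}\leq s(y)/r(y)\leq4C_0\}$$
is described by sign conditions on nonzero polynomials $p_1,p_2,\ldots,p_l$ of degree at most some $e$. Let $\mathbb S$ be the unit sphere of $\|\cdot\|_{0,1}$ in the space of polynomials of degree at most $e$. Define $J:O\to\mathbb S^l$ by
$$J(x)=(q_1,\ldots,q_l),\qquad q_i(y)=p_i(x+s(x)y)/\|p_i\|_{x,s(x)}.$$
For $q\in\mathbb S^l$, let $\mu(q)$ be the proportion of the ball $B(0,\varepsilon)$ on which $q_1,\ldots,q_l$ satisfy the sign conditions describing $\Omega$. The zero set of a nonzero polynomial has measure zero, so $\mu$ is continuous by dominated convergence. The number $\mu(J(x))$ is the proportion of $B(x,\varepsilon s(x))$ occupied by $\Omega$. Put
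\begin{align*}
\mathcal K&=\{q\in\mathbb S^l:\mu(q)=1,\ |q_1(0)|,|q_2(0)|\geq1/C_0\},\\
\mathcal U&=\{q\in\mathbb S^l:\mu(q)>0,\ |q_1(0)|,|q_2(0)|>1/(2C_0)\}.
\end{align*}
Then $\mathcal U$ is an open neighborhood of the compact set $\mathcal K$.

If $x\in A$, then $B(x,\varepsilon s(x))\subset\Omega$ by \eqref{scaleeq} and \eqref{slow}. Thus $J(A)\subset\mathcal K$. Now let $x\in E:=J^{-1}(\mathcal U)$. Then \eqref{slow} holds, and there is $y\in\Omega$ with
$$|x-y|<\varepsilon s(x)\leq2\varepsilon s(y)\leq\tfrac{c}{10}\,r(y).$$
As $y\in A_{c/2}$, it follows that $x\in A_c$. Moreover $s(x)\asymp r(x)$, uniformly on $E$. By \eqref{slow}, the closure of $E$ in $U$ therefore lies in $O$.

Let $N>k+1$ be a multiple of $2j$. For a nonzero polynomial $p$ of degree at most $e$, with $a_\alpha=D^\alpha p(0)$, put
$$\kappa(p)=\Bigl(\operatorname{sgn}(a_\alpha)\,a_\alpha^N\Big/\sum_\beta a_\beta^N\Bigr)_{|\alpha|\leq e}.$$
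The map $\kappa$ is of class $C^{k+1}$, invariant under multiplication by positive constants, and injective on $\mathbb S$. Applied componentwise, it maps $\mathcal K$ and $\mathbb S^l\setminus\mathcal U$ onto disjoint compact sets. By the Weierstrass approximation theorem, there is a polynomial $\Phi$ which is at least $1$ on the first set and at most $0$ on the second. Define
$$\chi=\varphi\circ\Phi\circ\kappa\circ J\ \text{ on }U\cap O,\qquad\chi=0\ \text{ on }U\setminus O.$$
Then $\chi=1$ on $A$ and $\chi=0$ off $E$, and $\chi$ is of class $C^{k+1}$ on $U$. Since $s^N$ is regular on $O$, the map $\kappa\circ J$ is piecewise-rational. Hence so is $\chi$.

It remains to estimate the derivatives, and by continuity it suffices to do so at points $x\in E$. Let $q=J(x)$. For small $y$, the $i$-th component of $J(x+s(x)y)$ is a positive multiple of the polynomial
$$z\mapsto q_i(y+\lambda(y)z),\qquad\text{where }\lambda(y)=\Bigl|\frac{q_1(y)q_2(0)}{q_1(0)q_2(y)}\Bigr|^{1/j}.$$
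For $y=0$ this polynomial lies on $\mathbb S$. The $y$-derivatives of its coefficients at $y=0$ are bounded independently of $q\in\mathcal U$. So the derivatives of $y\mapsto\chi(x+s(x)y)$ at $0$, up to order $k+1$, are uniformly bounded. As $s\asymp r$ on $E$, the proof is complete.
\end{proof}

\subsection{Smoothing}

Let $F$ be a piecewise-regular Whitney field on $S$ which is the jet of $W\in C^{k,\theta}(\R^n)$. Choose a semialgebraic map $x\mapsto\hat x\in S$ with $|x-\hat x|=r(x)$, and put
$$T_x(y)=\sum_{|\alpha|\leq k}F^\alpha(\hat x)\frac{(y-\hat x)^\alpha}{\alpha!},\qquad\tau(x)=T_x(x).$$
The function $\tau$ is semialgebraic. By Taylor's formula, uniformly for $x$ in bounded sets,
\begin{equation}\label{taylor}
D^\alpha(W-T_x)(y)=O_\theta(r(x)^{k-|\alpha|})\quad\text{for }|\alpha|\leq k,\ |y-x|\leq3r(x).
\end{equation}
In particular, $W$ can be replaced by $\tau$ in conditions (c) and (d).

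We shall use Hestenes' lemma \cite[Ch.~IV]{To} in the following form. Suppose that a function is $C^k$ off a closed set, and that its derivatives of order at most $k$ tend to $0$ at the points of that set. Then its extension by $0$ is $C^k$ and has zero jet on the set.

\begin{proposition}\label{smoothing}
Let $\theta>0$. Suppose that there is a piecewise-rational function $g$ on a dense semialgebraic subset of $U$ such that $\tau-g=O(r^{k+\theta})$ on bounded sets. Then $F$ is the jet of a piecewise-regular function $G\in C^{k,\theta}(\R^n)$.
\end{proposition}

\begin{proof}
All $O$-estimates below are uniform on bounded sets. For $x\in U$, let $\eta(x)$ be the supremum of $|g-T_x|$ over the points of $B(x,r(x)/2)$ at which $g$ is defined. The function $\eta$ is semialgebraic, and $\eta=O(r^{k+\theta})$ by \eqref{taylor}.

Lemma~\ref{poles} gives rational functions $R_1,\ldots,R_l$ and constants $c\leq\frac12$ and $C$ such that $U=A^1\cup\ldots\cup A^l$. Here $A^i$ is the semialgebraic set of those $x\in U$ for which the denominator of $R_i$ has no zero in $B(x,c\,r(x))$ and
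\begin{equation}\label{good}
|D^\alpha(R_i-T_x)|\leq C\eta(x)r(x)^{-|\alpha|}\quad\text{on }B(x,c\,r(x)),\ |\alpha|\leq k+1.
\end{equation}
Let $\chi_i$ be given by Proposition~\ref{cutoff} for $A^i$ and $c/2$, and put $\psi_i=\chi_i\prod_{j<i}(1-\chi_j)$. Then $\sum\psi_i=1$, we have $D^\alpha\psi_i=O(r^{-|\alpha|})$, and the support of $\psi_i$ in $U$ lies in $A^i_c$. Define
$$G=\sum_i\psi_iR_i\ \text{ on }U,\qquad G=F^0\ \text{ on }S.$$
This function is piecewise-rational, and it is of class $C^{k+1}$ on $U$.

Fix $y\in U$. If $y$ lies in the support of $\psi_i$, then $y\in B(x,c\,r(x))$ for some $x\in A^i$, and $r(x)\asymp r(y)$. By \eqref{good}, and by \eqref{taylor} applied to both $T_x$ and $T_y$,
$$D^\alpha(R_i-T_y)(y)=O(r(y)^{k+\theta-|\alpha|})\quad\text{for }|\alpha|\leq k+1.$$
By the Leibniz rule, $G-T_y=\sum\psi_i(R_i-T_y)$ satisfies the same estimates at $y$. Therefore, on $U$,
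\begin{equation}\label{final}
D^\alpha(G-W)=O(r^{k+\theta-|\alpha|})\ \ (|\alpha|\leq k),\qquad D^\alpha G=O(r^{\theta-1})\ \ (|\alpha|=k+1).
\end{equation}
By Hestenes' lemma, $G$ is of class $C^k$ and has jet $F$.

Finally, let $|\alpha|=k$. If $|x-y|<r(x)/2$, the second estimate in \eqref{final} gives $D^\alpha G(x)-D^\alpha G(y)=O(|x-y|^\theta)$. Otherwise $r(x),r(y)\leq3|x-y|$, and the same bound follows from the first estimate and the H\"older property of $D^\alpha W$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

If (a) holds, then the jet of $G$ on $S\cup\Sigma$ is piecewise-regular by Lemma~\ref{hopital}, which gives (b). Taking $g=G$ gives (d). In Step 1 we show that each of (b) and (d) implies (c). In Step 2 we show that (c) implies (a). Step 3 deals with the denominator $w$.

\medskip\noindent\textbf{Step 1.} Each of (b) and (d) implies the following.

\smallskip\noindent$(*)$ \emph{On every compact semialgebraic set $\Sigma$ of dimension at most $2$ there is a piecewise-rational function $g$, equal to $\tau$ on $S\cap\Sigma$, with $\tau-g=O_\theta(r^k)$ as $r\to0$.}

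\smallskip\noindent Under (b), take the component of order $0$ of the extended field. Under (d), cover $S\cap\Sigma$ by finitely many of the given neighborhoods.

Fix $N$. For $\gamma\in\mathcal A_N$, let $\sum_{\nu\geq0}c_\nu(\gamma)t^\nu$ be the Puiseux expansion of $\tau(\gamma(t))$ at $0^+$. Call an exponent $\nu\in[0,N]$ \emph{relevant} for $\gamma$ if $t^\nu$ is not $O_\theta(r(\gamma(t))^k)$. This depends only on the order of $r\circ\gamma$. The order takes finitely many values, because $r\circ\gamma$ satisfies a nontrivial polynomial equation of degree bounded independently of $\gamma$. So the set $E_j$ of arcs for which the integer $j$ is relevant is semialgebraic.

Apply $(*)$ to $\Sigma=\gamma([0,1])$. For small $t>0$ the function $g(\gamma(t))$ is rational, and its expansion agrees with that of $\tau(\gamma(t))$ at all relevant exponents. Hence $c_\nu(\gamma)=0$ for relevant $\nu\notin\mathbb Z$. It follows that
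$$P_\gamma(t)=\sum_{j:\ \gamma\in E_j}c_j(\gamma)t^j$$
satisfies the estimate in (c). It also follows, by induction on $j$, that
$$c_j(\gamma)=\lim_{t\to0^+}t^{-j}\Bigl(\tau(\gamma(t))-\sum_{i=0}^{j-1}c_i(\gamma)t^i\Bigr)$$
is a semialgebraic function on $E_j$.

By Lemma~\ref{curves}, it remains to show that $c_j$ is piecewise-rational on each compact semialgebraic curve $\Gamma\subset E_j$. Apply $(*)$ to
$$\Sigma=\{\gamma(t):\gamma\in\Gamma,\ 0\leq t\leq1\}.$$
Split $\Gamma$ into finitely many semialgebraic sets on each of which the following holds: $g(\gamma(t))=p(\gamma(t))/q(\gamma(t))$ for small $t>0$, with fixed polynomials $p,q$, and $q\circ\gamma$ has constant finite order at $0$. On such a set the Laurent coefficients of $g\circ\gamma$ are regular functions of $\gamma$. The coefficient of $t^j$ is $c_j(\gamma)$. This proves (c).

\medskip\noindent\textbf{Step 2.} Assume (c). We may suppose that $U\neq\emptyset$. By Lemma~\ref{holder}, we may choose $W\in C^{k,\theta_1}(\R^n)$ with $\theta_1>0$, where $\theta_1=\theta$ if $\theta>0$. We shall verify the hypothesis of Proposition~\ref{smoothing} for an exponent $\vartheta\in(0,\theta_1]$, with $\vartheta=\theta$ if $\theta>0$. By Lemma~\ref{quasi}, this gives (a).

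Put $K=\R(x_1,\ldots,x_n)$. Since $\tau$ and $r$ are semialgebraic, there are a monic square-free $Q\in K[Y]$ and a nonzero polynomial $\Delta$ with the following properties. Off the complex zero set of $\Delta$, the coefficients of $Q$ are regular and its discriminant does not vanish. On $\R^n\setminus\ZZ(\Delta)$, the functions $\tau$, $r$ and $0$ are continuous roots of $Q$.

Let $D\subset\mathbb P^n$ be the union of $\{\Delta=0\}$ and the hyperplane at infinity. By Hironaka's theorem \cite{Hi}, there are a nonsingular projective variety $X$ over $\R$ and a birational morphism $\pi:X\to\mathbb P^n$ such that $\pi$ is an isomorphism over $\mathbb P^n\setminus D$ and $\pi^{-1}(D)$ is a divisor with simple normal crossings. We identify functions with their pullbacks by $\pi$.

Let $\xi\in X(\R)$, with local ring $\mathcal O\subset K$. Choose regular parameters $z_1,\ldots,z_n\in\mathcal O$ such that $\pi^{-1}(D)\subset\{z_1\cdots z_n=0\}$ near $\xi$. They are analytic coordinates on a small polydisc, which we take inside an affine chart. Let $O$ be one of its $2^n$ open real orthants. After changing signs, $O=\{0<z_i<\varepsilon,\ i=1,\ldots,n\}$.

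The roots of $Q$ form an unramified covering of the complement of the coordinate hyperplanes. As in the Abhyankar--Jung theorem, a substitution $z_i=\zeta_i^M$ makes them single-valued and meromorphic, with poles only on these hyperplanes. Thus $\tau|_O$ and $r|_O$ are quotients of convergent series in $z_1^{1/M},\ldots,z_n^{1/M}$ by monomials. Let $\ord_i$ denote the least exponent of $z_i$ in such a function. It extends to a valuation on quotients of such functions, and on $K$ it is the order along the divisor $\{z_i=0\}$.

We may disregard the orthants on which $r\equiv0$, because they are mapped into $S$. On any other orthant, $r$ is a root of $Q$ different from the root $0$. It then has no complex zero off the coordinate hyperplanes, so it is a monomial times a unit. So is a local equation of the pullback of the hyperplane at infinity. After decreasing $\varepsilon$, we therefore have
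$$r\asymp z^b,\qquad1+|x|\asymp z^{-e}\quad\text{on }O,$$
with $b\in\mathbb Q^n$ and $e\in\mathbb N^n$. If $e_i=0$, then $r$ and $\tau$ are bounded near each point of the open face $O_i=\{z_i=0,\ 0<z_j<\varepsilon\text{ for }j\neq i\}$. In that case $b_i\geq0$ and $\ord_i\tau\geq0$. Put
$$I=\{i:e_i=0,\ b_i>0\}.$$

\noindent\textbf{Claim A.} \emph{For $i\in I$ there is $g_i\in K$ with $\ord_i(\tau-g_i)\geq(k+\theta)b_i$, and the inequality is strict if $\theta=0$.}

\begin{proof}[Proof of Claim A]
For $u\in O_i$, let $\gamma_u(t)\in\R^n$ be the image under $\pi$ of the point obtained from $u$ by setting $z_i=t$. This is an analytic arc with $\gamma_u(0)\in S$ and $r(\gamma_u(t))\asymp t^{b_i}$. Fix $N$ with $N\theta_1>(k+1)b_i$, and let $\gamma_u^N\in\mathcal A_N$ be the Taylor polynomial of $\gamma_u$ of degree $N$. Then $r(\gamma_u^N(t))\asymp t^{b_i}$ and $W(\gamma_u(t))-W(\gamma_u^N(t))=O(t^{N\theta_1})$. So (c) and \eqref{taylor} give
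\begin{equation}\label{arc}
\tau(\gamma_u(t))=P_{\gamma_u^N}(t)+O_\theta\bigl((t^{b_i})^k\bigr).
\end{equation}

Let $\mathcal O_i$ be the localization of $\mathcal O$ at $(z_i)$, and let $L$ be its residue field. We view the elements of $L$ as rational functions on $O_i$. The derivation $\partial/\partial z_i$ preserves $\mathcal O_i$, so the Taylor coefficients in $z_i$ of any element of $\mathcal O_i$ belong to $L$. As $e_i=0$, this applies to $x_1,\ldots,x_n$. Thus the coefficients of $\gamma_u^N$ belong to $L$.

The map $\gamma\mapsto P_\gamma$ is piecewise-rational. Hence, on a nonempty open subset of $O_i$, the coefficients of $P_{\gamma_u^N}$ are given by elements $a_0,\ldots,a_N$ of $L$. There is $g_i\in\mathcal O_i$ whose first Taylor coefficients in $z_i$ are $a_0,\ldots,a_N$. Indeed, if the coefficients of order less than $j$ are already correct, add $z_i^j$ times a lift of the error in order $j$.

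By \eqref{arc}, $(\tau-g_i)(\gamma_u(t))=O_\theta((t^{b_i})^k)$ for all $u$ in a nonempty open subset of $O_i$. If $\tau-g_i\neq0$, its leading coefficient in $z_i$ is a nonzero meromorphic function on the connected face $O_i$. It cannot vanish on an open set, and the claim follows.
\end{proof}

Put $\vartheta=\theta$ if $\theta>0$. If $\theta=0$, choose $\vartheta\in(0,\theta_1]$ so small that $\ord_i(\tau-g_i)\geq(k+\vartheta)b_i$ for all $i\in I$.

\medskip\noindent\textbf{Claim B.} \emph{There are $g\in K$ and constants $l,C$ such that}
$$|\tau-g|\leq C(1+|x|)^l\,r^{k+\vartheta}\quad\text{\emph{on $O$ near $\xi$.}}$$

\begin{proof}[Proof of Claim B]
Put $\beta=(k+\vartheta)b-le$, with $l$ so large that $\beta_i\leq\ord_i\tau$ whenever $e_i>0$. For $i\notin I$ put $g_i=0$. Then $\ord_i(\tau-g_i)\geq\beta_i$ for all $i$. By the weak approximation theorem for the valuations $\ord_1,\ldots,\ord_n$ of $K$, there is a single $g_0\in K$ with $\ord_i(\tau-g_0)\geq\beta_i$ for all $i$. This function may have further poles through $\xi$, which we now remove.

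Choose $m\in\mathbb N^n$ such that $\beta+m$ has nonnegative entries and $\sigma=z^m\tau$ is a convergent series in the $z_i^{1/M}$. Then $\ord_i(z^mg_0)\geq0$ for all $i$. Since $\mathcal O$ is factorial, $z^mg_0=p/q$ with $p,q\in\mathcal O$ and $\ord_iq=0$ for all $i$. Hence
$$\ord_i(q\sigma-p)\geq\beta_i+m_i\quad\text{for all }i.$$
Let $\sigma_0\in\R\{z\}$ be the sum of those terms of $\sigma$ in which all exponents are integers, and put $B_i=\lceil\beta_i+m_i\rceil$. Keeping only such terms in $q\sigma-p$, we obtain $q\sigma_0-p\in z^B\R\{z\}$. So $p\in(q,z^B)\R\{z\}$.

The ring $\R\{z\}$ is faithfully flat over $\mathcal O$. Therefore $p=qp'+z^Bp''$ with $p',p''\in\mathcal O$. From
$$q(\sigma-p')=(q\sigma-p)+z^Bp''$$
we get $\ord_i(\sigma-p')\geq\beta_i+m_i$ for all $i$. As $\sigma-p'$ is a convergent series in the $z_i^{1/M}$, it is $O(z^{\beta+m})$ on $O$ near $\xi$. Take $g=z^{-m}p'$. Since $z^\beta\asymp(1+|x|)^lr^{k+\vartheta}$, the claim is proved.
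\end{proof}

The compact set $X(\R)$ is covered by finitely many semialgebraic neighborhoods in which Claim B holds for every orthant with $r\not\equiv0$. The images of these orthants cover $U$ up to a set of dimension less than $n$. Make the images disjoint, and use on each the corresponding function $g$. With the least of the exponents $\vartheta$, we obtain a function as required in Proposition~\ref{smoothing}. This proves (a).

\medskip\noindent\textbf{Step 3.} Let $\theta=0$ and let $G$ be as in (a). By Lemma~\ref{holder}, $G\in C^{k,\vartheta}(\R^n)$ for some $\vartheta>0$. Let $Z$ be the Zariski closure of $S$ and $d=\dim Z$. If $d=n$, any nonzero $w$ has the required property, so let $d<n$. We shall modify $G$ without changing its jet on $Z$. Let $\sigma$ now denote the sum of the squares of generators of the ideal of $Z$.

The derivatives of $G$ are piecewise-regular. So there is an algebraic set $Y$, with $\mathrm{Sing}(Z)\subset Y\subset Z$ and $\dim Y<d$, having the following two properties.
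\begin{enumerate}
\item On each connected component $\Gamma$ of $Z\setminus Y$, every $D^\alpha G$ with $|\alpha|\leq k$ is the restriction of a regular function on $Z\setminus Y$.
\item For each irreducible component of $Z\setminus Y$ there are polynomials $v_1,\ldots,v_{n-d}$ vanishing on it which, together with $d$ fixed coordinates, form a local coordinate system of $\R^n$ at each of its points.
\end{enumerate}
A regular function $p/q$ on $Z\setminus Y$ extends to the regular function $pq/(q^2+\sigma)$ on $\R^n\setminus Y$.

For each $\Gamma$ there is a regular function $H_\Gamma$ on $\R^n\setminus Y$ with the same jet as $G$ on $\Gamma$. Indeed, suppose that $H$ is regular on $\R^n\setminus Y$ and that the derivatives of $G-H$ of order less than $j$ vanish on $\Gamma$, where $j\leq k$. For $|\beta|=j$, the function $\partial_v^\beta(G-H)|_\Gamma$ extends to a regular function $a_\beta$ on $\R^n\setminus Y$. Then $H+\sum a_\beta v^\beta/\beta!$ agrees with $G$ on $\Gamma$ up to order $j$.

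Choose pairwise disjoint open semialgebraic neighborhoods of the sets $\Gamma$ in $\R^n\setminus Y$. Let $H$ be the function on their union $\mathcal N$ which equals $H_\Gamma$ on the neighborhood of $\Gamma$. Take a polynomial $p\geq0$ with $\ZZ(p)=Y$, and put
$$\lambda=\frac{p}{1+(2+|x|^2)p}.$$
Then $0\leq\lambda\leq\frac12$, and the sets $\{\lambda\geq\varepsilon\}$, $\varepsilon>0$, are compact and exhaust $\R^n\setminus Y$. Semialgebraic functions of one variable grow at most polynomially. Hence every locally bounded semialgebraic function on a relatively closed subset of $\R^n\setminus Y$ is bounded by a power of $1/\lambda$.

Apply this to $1/\sigma$ on $\R^n\setminus(Y\cup\mathcal N)$. We find $L$ with $\{\sigma\leq\lambda^L\}\setminus Y\subset\mathcal N$. Near each point of $Z\setminus Y$ we have $\sigma\asymp\dist(\cdot,Z)^2$. So, after increasing $L$, we also have
$$|D^\alpha(H-G)|\leq\lambda^{-L}\sigma^{(k+\vartheta-|\alpha|)/2}\quad\text{on }\{\sigma\leq\lambda^L\}\setminus Y,\ |\alpha|\leq k.$$

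Choose integers $M,M'$ with $M\vartheta\geq L+1$ and $(M'-k)\vartheta\geq Mk+1$. For a vector $a\in\R^n$ put
$$\chi=\varphi(2-\sigma\lambda^{-2M}),\qquad\Psi(x)=x+\lambda(x)^{M'}a,$$
$$G'=\chi H+(1-\chi)\,G\circ\Psi\ \text{ off }Y,\qquad G'=G\ \text{ on }Y.$$
On the support of $\chi$ we have $\sigma\leq2\lambda^{2M}\leq\lambda^L$, so $G'$ is well defined. On bounded sets $|\nabla\sigma|=O(\sigma^{1/2})$, and hence $D^\alpha\chi=O(\lambda^{-M|\alpha|})$. It follows that, on bounded sets and for $|\alpha|\leq k$,
$$D^\alpha\bigl(\chi(H-G)\bigr)=O(\lambda^{M\vartheta-L}),\qquad D^\alpha\bigl((1-\chi)(G\circ\Psi-G)\bigr)=O(\lambda^{(M'-k)\vartheta-Mk}).$$
Both bounds are $O(\lambda)$. By Hestenes' lemma, $G'$ is $C^k$ and has the same jet as $G$ on $Y$. Near $Z\setminus Y$ we have $G'=H$. So $G'$ has jet $F$ on $S$.

Let $w_0\neq0$ be a polynomial such that $w_0G$ is locally a polynomial off $\ZZ(w_0)$. On each $d$-dimensional irreducible component of $Z$ pick a point $y_i\notin Y$. Since $\lambda(y_i)\neq0$, we can choose $a$ with $w_0(\Psi(y_i))\neq0$ for all $i$. Let $w_1$ be the product of $p$, of the denominators of $\lambda$ and of all $H_\Gamma$, and of the numerators of
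$$w_0\circ\Psi,\qquad\sigma-\lambda^{2M},\qquad\sigma-2\lambda^{2M}.$$
Then $w_1(y_i)\neq0$ for all $i$, so $\dim(\ZZ(w_1)\cap Z)<d$. For large $j$, the function $w_1^jG'$ is locally a polynomial off $\ZZ(w_1)$. By Lemma~\ref{quasi}, $G'=h/w$ with $h$ a quasipolynomial and $w=w_1^{2j}$.\qed

\section{Auxiliary results II}

In this section $S$ is thick, and $V$ and $d$ are as in the definition.

\begin{lemma}\label{field}
Let $W\in C^{k,\theta}(\R^n)$, and suppose that $f=W|_S$ is piecewise-regular. Then there is a piecewise-regular Whitney field $F$ of class $C^{k,\theta}$ on $S$ with $F^0=f$.
\end{lemma}

\begin{proof}
Let $\varpi$ be the normal projection of a tubular neighborhood onto $V$. Multiplying $W\circ\varpi$ by a smooth cut-off function, we obtain $W_1\in C^{k,\theta}(\R^n)$ equal to $W\circ\varpi$ near $S$. Let $F$ be the jet of $W_1$ on $S$.

Cover $V$ by finitely many Zariski open sets on which it is given by polynomial equations $H=0$, where $H=(H_1,\ldots,H_{n-d})$ has maximal rank. Near such a set, $y=\varpi(x)$ is determined, together with a small $\lambda\in\R^{n-d}$, by
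$$H(y)=0,\qquad y+\sum_i\lambda_i\nabla H_i(y)=x.$$
The Jacobian of this system in $(y,\lambda)$ is invertible for $\lambda=0$. Implicit differentiation shows that all derivatives of $\varpi$ are piecewise-rational on $V$.

Let $S'$ be the union of the interiors in $V$ of the pieces on which $f$ is regular. By thickness, $S'$ is dense in $S$. Near an interior point of a piece on which $f=p/q$, we have $W_1=(p/q)\circ\varpi$. So each $F^\alpha$ is piecewise-rational on $S'$, and Lemma~\ref{hopital} applies.
\end{proof}

Fix $a\in S$. After permuting the coordinates, write $x=(u,v)\in\R^d\times\R^{n-d}$ in such a way that $V$ is given near $a$ by polynomial equations $H=0$ with $\partial H/\partial v$ invertible. Near $a$, the variety $V$ is then the graph of a Nash map $v=\phi(u)$. Put $\bar x=(u,\phi(u))$. Since $\phi$ is locally Lipschitz and $S\subset V$, we have $|x-\bar x|=O(r(x))$ near $a$.

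\begin{lemma}\label{newton}
Let $\theta>0$, and let $W\in C^{k,\theta}(\R^n)$ have a piecewise-regular jet $F$ on $S$. There are a ball $B$ centered at $a$ and a piecewise-rational function $g$ on $A=\{x\in B:\bar x\in S\}$ such that $W-g=O(r^{k+\theta})$ on $A$.
\end{lemma}

\begin{proof}
By the case $k=\theta=0$ of Theorem~\ref{main}, each $F^\alpha$ has a piecewise-regular extension $\widetilde F^\alpha$ to $\R^n$. By Lemma~\ref{holder}, these extensions are locally H\"older with some exponent $\vartheta>0$.

The Newton map $\nu_1(u,v)=(u,\,v-(\partial H/\partial v)^{-1}H(u,v))$ is regular near $a$ and satisfies $|\nu_1(x)-\bar x|=O(|x-\bar x|^2)$. So a suitable iterate $\nu$ is regular on a ball $B$ centered at $a$ and satisfies $|\nu(x)-\bar x|^\vartheta=O(|x-\bar x|^{k+1})$ there. Put
$$g(x)=\sum_{|\alpha|\leq k}\widetilde F^\alpha(\nu(x))\frac{(x-\nu(x))^\alpha}{\alpha!}.$$
For $x\in A$ we get
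$$g(x)=\sum_{|\alpha|\leq k}F^\alpha(\bar x)\frac{(x-\bar x)^\alpha}{\alpha!}+O(|x-\bar x|^{k+1})=W(x)+O(r(x)^{k+\theta}).$$
\end{proof}

\section{Proof of Theorem~\ref{thick}}

By Lemma~\ref{holder} we may assume that $\theta>0$, and by Corollary~\ref{union} that $S$ is thick. Let $F$ be the given field, and let $W\in C^{k,\theta}(\R^n)$ have jet $F$. We verify condition (d) of Theorem~\ref{main} at a point $a\in S$. Let $A$ and $g$ be as in Lemma~\ref{newton}.

Let $x\in U$ be close to $a$, and put $\rho=r(x)$. The set
$$\{b+(0,v):\ b\in S\cap B(\hat x,\rho),\ v\in\R^{n-d},\ |v|<\rho\}$$
lies in $A\cap B(x,3\rho)$. By thickness and Fubini's theorem, its measure is at least $\delta\rho^n$, with $\delta>0$ independent of $x$. On this set $g-T_x=O(\rho^{k+\theta})$, by Lemma~\ref{newton} and \eqref{taylor}.

Lemma~\ref{poles} now gives a finite set $\mathcal R$ of quotients of polynomials with the following property. For every $x\in U$ near $a$, some $R\in\mathcal R$ has nonzero denominator at $x$ and
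$$|R(x)-\tau(x)|\leq C\,r(x)^{k+\theta}.$$
Order $\mathcal R$. Among its elements defined at $x$, take the first one for which $|R(x)-\tau(x)|$ is least, and put $g_1(x)=R(x)$. Since $\tau$ is semialgebraic, this choice is semialgebraic, so $g_1$ is piecewise-rational. Extended by $F^0$ on $S$, the function $g_1$ satisfies (d) near $a$. Theorem~\ref{main} completes the proof.\qed

\end{document}
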